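# The possible deficiency functions of discrete symplectic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Zemánek proved several necessary conditions on the deficiency index $\delta(\lambda)$ of the minimal relation of a discrete symplectic system. We give necessary and sufficient conditions. For every order, and with no definiteness assumption, we determine all functions $\delta$ on the whole complex plane that occur, jointly with the essential spectrum. In the definite case the examples come from block Jacobi matrices.

## 1. Introduction

Let $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$. As in [CZ], a *system of order $2n$* is an equation
$$J(z_k-S_kz_{k+1})=\lambda\Psi_kz_k,\qquad k\ge0,\tag{1}$$
with complex coefficients satisfying $S_k^*JS_k=J$, $\Psi_k\ge0$ and $\Psi_kJ\Psi_k=0$.

The Hilbert space consists of the sequences with $\sum z_k^*\Psi_kz_k<\infty$, modulo null sequences. The relation $T_{\max}$ consists of the pairs $(z,f)$ that have representatives with $J(z_k-S_kz_{k+1})=\Psi_kf_k$. Requiring also that $z$ be finitely supported with $z_0=0$ gives $T_0$, and $T_{\min}=\overline{T_0}$.

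Let $\Phi_k$ be the fundamental matrix for $\lambda=0$ with $\Phi_0=I$. The *rank* $r$ of the system is the maximal rank of the partial sums of $\sum\Phi_k^*\Psi_k\Phi_k$. The system is *definite* if $r=2n$.

For a closed symmetric relation $T$, put $\delta_T(\lambda)=\dim\ker(T^*-\lambda)$. Let $\Sigma(T)$ be the set of real $\lambda$ for which no estimate $\|x\|\le C\|f-\lambda x\|$ holds for all $(x,f)\in T$. If $T$ has no eigenvalues and has finite equal deficiency indices, then $\Sigma(T)$ is the essential spectrum of each self-adjoint extension. For $T=T_{\min}$ we write $\delta$ and $\Sigma$. Finally, $d(\lambda)$ is the dimension of the space of square summable solutions of (1).

### Previously known results

**(K1)** Clark and Zemánek [CZ, Theorems 5.10, 5.11, 5.14, Corollary 5.12] proved that $T_{\min}$ is symmetric, has no eigenvalues, and has adjoint $T_{\max}$. They showed that
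$$d(\lambda)=\delta(\lambda)+2n-r\qquad(\lambda\in\mathbb C),$$
that $\delta$ takes constant values $\delta_\pm$ on the half-planes $\mathbb C_\pm$, and that $\delta\le\min(\delta_+,\delta_-)$ on $\mathbb R$.

**(K2)** Šimon Hilscher and Zemánek [SZ, Theorem 4.17] proved that if $d=2n$ at one point, then $d\equiv2n$. This needs no definiteness; see [ZC1, Remark 2.6]. Under a weak definiteness condition they also proved $d\ge n$ off the real axis.

Later papers describe the self-adjoint extensions [ZC1, ZC2] and, in the definite limit point case, their spectra in terms of the Weyl function [Z].

Two converse results are known for related equations.

* For Jacobi matrices with $n\times n$ blocks, Kogan showed that the two deficiency indices attain their maximum $n$ only simultaneously (see [BM]). Dyukarev [D1, D2] showed that all pairs allowed by this restriction occur. This settles the possible pairs $(\delta_+,\delta_-)$ when $r=2n$.
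* For Sturm–Liouville equations, Hartman and Wintner [HW] showed that the essential spectrum is nowhere dense if there is an $L^2$ solution for every real $\lambda$. Remling [R] showed that every closed nowhere dense set occurs. Mogilevskii [M] proved a Hartman–Wintner theorem for simple symmetric operators with finite equal indices.

### The result

**Theorem.** *Let $n\ge1$, $0\le r\le2n$, $\delta:\mathbb C\to\mathbb N_0$ and $\Sigma\subset\mathbb R$. There is a system of order $2n$ with these $r,\delta,\Sigma$ if and only if one of the following holds.*

**(A)** *$\delta\equiv r$ and $\Sigma=\emptyset$.*

**(B)** *$\delta\equiv0$, $r\le n$ and $\Sigma=\emptyset$.*

**(C)** *All three of the following conditions hold.*

* **(C1)** *$\delta$ takes constant values $\delta_\pm$ on $\mathbb C_\pm$, and $\max(1,r-n)\le\delta_\pm\le r-1$.*
* **(C2)** *$\delta\le\min(\delta_+,\delta_-)$ on $\mathbb R$, and every set $F_j=\{\lambda\in\mathbb R:\delta(\lambda)\ge j\}$ is an $F_\sigma$ set.*
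* **(C3)** *$\Sigma$ is closed, and the set $G=\{\lambda\in\mathbb R:\delta(\lambda)<\max(\delta_+,\delta_-)\}$ satisfies $G\subset\Sigma$ and $\operatorname{int}\Sigma\subset\overline G$.*

*If $r=2n$, every pair $(\delta,\Sigma)$ in (C) is realized by a block Jacobi recurrence with $n\times n$ blocks.*

By (K1), this also determines all possible functions $d$. Here are some consequences.

1. For every $n$ there is a definite system with $d=2n-1$ off the real axis and $d=0$ on it. Direct sums of scalar systems cannot do this for $n\ge2$, because $n-1$ of the summands would be in the limit circle case.
2. One can have $d=2n-1$ at all rational points and $d=0$ at all irrational points. The reverse is impossible.
3. If $\delta$ vanishes at one nonreal point, it vanishes identically. The values $0$ and $r$ are the only attainable nonreal values that force $\delta$ to be constant.
4. If $\delta\equiv c$ with $\max(1,r-n)\le c<r$, the possible essential spectra are exactly the closed nowhere dense sets.

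To my knowledge, the sufficiency of (C) is new, also for block Jacobi matrices, and so is the exact range of $(\delta_+,\delta_-)$ for $r<2n$.

The necessity of the $F_\sigma$ condition and of (C3) adapts known semicontinuity and category arguments [HW, Go, DMS, M]. Lemma 1 is in the spirit of Kac's correspondence between moment problems and canonical systems [Ka]. Section 6 uses the Ahern–Clark criterion [AC] in an elementary form.

Inner products are linear in the second argument. Standard facts on linear relations can be found in [BHS, Chapter 1].

## 2. A model and a realization lemma

The substitution $z_k=\Phi_ky_k$ is unitary and replaces $(S_k,\Psi_k)$ by $(I,\Phi_k^*\Psi_k\Phi_k)$. So we may assume $S_k=I$.

Write $\Psi_k=V_kV_k^*$, where $V_k$ has linearly independent columns. Then $V_k^*JV_k=0$. List all these columns in order as $v_0,v_1,\dots$. Their span $E$ has dimension $r$. The map $z\mapsto(V_k^*z_k)$ identifies the Hilbert space with $\ell^2$ over the index set of this list.

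On the space $\mathcal D$ of finitely supported vectors, put
$$Vf=\sum_jv_jf_j,\qquad (Nf)_s=-\sum_{j>s}v_s^*Jv_j\,f_j .$$
Solving $J(z_k-z_{k+1})=\Psi_kf_k$ backwards from infinity gives
$$T_0=\{(Nf,f):f\in\mathcal D,\ Vf=0\}.\tag{2}$$
On basis vectors one checks that $\langle Nf,h\rangle-\langle f,Nh\rangle=(Vf)^*JVh$. By continuity,
$$\langle x,h\rangle=\langle f,Nh\rangle\qquad\text{for }(x,f)\in T_{\min},\ h\in\mathcal D.\tag{3}$$
Also, every $h\in\mathcal D$ is annihilated by some power of $N$.

**Lemma 1.** *Let $\kappa\ge\max(1,r-n)$, and let the space $\mathcal P=\mathbb C^\kappa[t]$ of vector polynomials carry a positive definite inner product. Let $\mathcal P_0\subset\mathcal P$ be a subspace of codimension at most $r-2\kappa$ such that*
$$\langle tp,q\rangle=\langle p,tq\rangle\qquad(p\in\mathcal P_0,\ q\in\mathcal P).$$
*Then the closure of*
$$\{(p,tp):p\in\mathcal P_0,\ p\perp\mathbb C^\kappa\},\tag{4}$$
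*as a relation in the completion of $\mathcal P$, is unitarily equivalent to $T_{\min}$ for a system of order $2n$ and rank $r$.*

*Proof.* Put
$$Nf=\frac{f-f(0)}t,\qquad \omega(f,h)=\langle Nf,h\rangle-\langle f,Nh\rangle,$$
and let $\mathcal D_0=\{tp:p\in\mathcal P_0,\ p\perp\mathbb C^\kappa\}$. Then (4) equals $\{(Nf,f):f\in\mathcal D_0\}$, and $\operatorname{codim}\mathcal D_0\le r$. For $tp\in\mathcal D_0$, $c\in\mathbb C^\kappa$ and $q\in\mathcal P$,
$$\omega(tp,c+tq)=\langle p,c+tq\rangle-\langle tp,q\rangle=0 .$$

The space $\mathcal D_0$ is infinite dimensional, so it has a linear functional that is discontinuous for the norm $\|f\|+\|Nf\|$. Its kernel is dense. Replacing $\mathcal D_0$ by this kernel raises the codimension by one and preserves the closure of the relation. We may therefore assume $\operatorname{codim}\mathcal D_0=r$.

Let the Hermitian form $i\omega$ on $\mathcal P/\mathcal D_0$ have $s_+$ positive, $s_-$ negative and $s_0$ zero squares. For constants $c,c'$ we have $\omega(c,c')=0$ and $\omega(tc,c')=\langle c,c'\rangle$. So $i\omega$ has signature $(\kappa,\kappa)$ on the polynomials of degree at most one. Hence $s_\pm\ge\kappa$, and $s_\pm+s_0\le r-\kappa\le n$.

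Since $iJ$ has signature $(n,n)$, the quotient embeds injectively in $(\mathbb C^{2n},iJ)$ with its form preserved: send each null basis vector to the sum of an unused positive and an unused negative basis vector. We obtain $V:\mathcal P\to\mathbb C^{2n}$ with kernel $\mathcal D_0$ and $\omega(f,h)=(Vf)^*JVh$.

Orthonormalize the vector monomials in order of degree to get $e_0,e_1,\dots$. Then $Ne_j\in\operatorname{span}\{e_s:s<j\}$. With $v_j=Ve_j$ it follows that
$$v_j^*Jv_j=0,\qquad \langle e_s,Ne_j\rangle=-v_s^*Jv_j\quad(s<j).$$
No $v_j$ vanishes. Otherwise $Ne_j=0$, and $e_j$ would be a nonzero constant in $\mathcal D_0\subset t\mathcal P$. By (2), the system $S_k=I$, $\Psi_k=v_kv_k^*$ has the required properties. ∎

## 3. Necessity

Assume $S_k=I$. The fundamental matrix is given by $Y_0=I$ and $Y_{k+1}=(I+\lambda J\Psi_k)Y_k$. The matrices $\Gamma_k(\lambda)=\sum_{s<k}Y_s^*\Psi_sY_s$ increase with $k$, and
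$$Y_k^*JY_k-J=(\bar\lambda-\lambda)\Gamma_k.\tag{5}$$

**The $F_\sigma$ property.** Let $\sigma_j$ denote the $j$th smallest eigenvalue. Then $d(\lambda)\ge j$ if and only if $\sup_k\sigma_j(\Gamma_k(\lambda))<\infty$. The forward direction is the min–max principle. For the converse, take $j$-dimensional subspaces on which $\Gamma_k\le C$ and pass to a limit point in the Grassmannian. By monotonicity, every $\Gamma_k$ is at most $C$ on the limit.

Each $\sigma_j(\Gamma_k(\lambda))$ is continuous in $\lambda$, so the sets $F_j$ are $F_\sigma$. With (K1), this proves (C2).

**The lower bound.** Take $\lambda=\pm i$ and $K=\pm iJ$. Then $K=K^*$, $K^2=I$, and (5) reads $Y_k^*KY_k-K=2\Gamma_k$. The form $Y_k^*KY_k$ is nonpositive on some $n$-dimensional subspace. A limit point $Z$ of these subspaces satisfies
$$0\le2\xi^*\Gamma_k\xi\le-\xi^*K\xi\qquad(\xi\in Z,\ k\ge0).$$
Hence $d(\pm i)\ge n$, that is, $\delta_\pm\ge r-n$.

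**The value $0$.** Suppose $\delta_\pm=0$ for one sign, and take $K$ and $Z$ for that sign. Solutions starting in $Z$ are null sequences, hence constant. Thus $Z\perp E$.

If some $v\in E$ had $v^*Kv<0$, then $Kv$ would be a $K$-negative vector that is $K$-orthogonal to $Z$. Then $Z+\mathbb CKv$ would be a $K$-nonpositive subspace of dimension $n+1$, which is impossible. So the form $K$ is nonnegative on $E$.

But $E$ is spanned by the vectors $v_j$, and $v_j^*Kv_j=0$. By Cauchy–Schwarz the form vanishes on $E\times E$. Hence $r\le n$ and $N=0$. Now (2) shows that $\delta$ is constant and $\Sigma=\emptyset$. This is (B).

**The value $r$.** If $\delta_+=r$ or $\delta_-=r$, then $\delta\equiv r$ by (K2). Taking $\lambda=0$ gives $\sum|v_j|^2<\infty$, so $N$ extends to a Hilbert–Schmidt operator. Thus $T_{\min}=\{(Nf,f):f\in\mathfrak M\}$ for a closed subspace $\mathfrak M$.

Since $T_{\min}$ has no eigenvalues, $I-\lambda N$ is injective on $\mathfrak M$. By compactness of $N$ it is bounded below there. So $\Sigma=\emptyset$, which is (A).

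In all remaining cases (C1) holds.

**Condition (C3).** The points of regular type form an open set on which $\delta$ is locally constant. Hence $\Sigma$ is closed and $G\subset\Sigma$.

It remains to show that an open interval $I$ disjoint from $G$ contains a point outside $\Sigma$. On such an interval $\delta=\delta_+=\delta_-$. Let $B$ be a self-adjoint extension of $T=T_{\min}$. Let $E_B$ be the spectral measure of its operator part, extended by zero on $\operatorname{mul}B$. For a basis $\{u_s\}$ of $\ker(T^*-i)$, put $\rho=\sum_s\|E_B(\cdot)u_s\|^2$.

If $\lambda\in I$ is not an eigenvalue of $B$, a dimension count gives
$$T^*=B\dotplus\{(x,\lambda x):x\in\ker(T^*-\lambda)\}.$$
So $u_s\in\operatorname{ran}(T^*-\lambda)=\operatorname{ran}(B-\lambda)$. The lower semicontinuous function $\lambda\mapsto\int(t-\lambda)^{-2}d\rho(t)$ is therefore finite on $I$ outside a countable set. By Baire's theorem it is at most some $C$ on a bounded open subinterval $I'$. Then $\rho(I'')\le C|I''|^2$ for every interval $I''\subset I'$, so $\rho(I')=0$.

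Hence $\mathfrak X=\operatorname{ran}E_B(I')$ lies in $\ker(T^*-i)^\perp=\operatorname{ran}(T+i)$. Let $B'$ be the bounded operator induced by $B$ in $\mathfrak X$. Since $T\subset B$ and $B+i$ is injective, $(x,B'x)\in T$ for all $x\in\mathfrak X$. By (3),
$$\langle x,h\rangle=\langle (B')^sx,N^sh\rangle=0$$
for $h\in\mathcal D$ and large $s$. Thus $\mathfrak X=0$, and $I'\cap\Sigma=\emptyset$. This completes the proof of necessity.

## 4. Sufficiency: preparations and the smallest indices

For (A), take $S_k=I$, let $\Psi_0,\dots,\Psi_{r-1}$ be the projections onto the first $r$ coordinate axes, and let the other $\Psi_k$ vanish. For (B), take $S_k=I$ and $\Psi_k=\operatorname{diag}(I_r,0)$. These systems have $d\equiv2n$ and $d\equiv2n-r$ respectively, and $\Sigma=\emptyset$ by Section 3.

From now on assume (C). Conjugating the coefficients replaces $\delta(\lambda)$ by $\delta(\bar\lambda)$, so we may assume
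$$a:=\delta_-\ \ge\ b:=\delta_+\ \ge\ \kappa:=\max(1,r-n).$$
Note that $r\ge2\kappa$ and $r\ge a+1$. The sets $F_1\supset\dots\supset F_a$ are empty beyond index $b$, and
$$\delta(\lambda)=\#\{j\le a:\lambda\in F_j\}\qquad(\lambda\in\mathbb R).\tag{6}$$
Their complements $G_j$ are $G_\delta$ subsets of $\Sigma$. By (C3), $\Sigma=\overline{G_a}\cup\partial\Sigma$.

For an interval $I$, let $cI$ be the concentric interval $c$ times as long.

**Lemma 2.** *There is a sequence $(j_\nu,I_\nu)_{\nu\ge1}$, with $1\le j_\nu\le a$ and $I_\nu$ a compact interval of length in $(0,1]$, such that:*

1. *each $\lambda\in G_j$ lies in $I_\nu$ for infinitely many $\nu$ with $j_\nu=j$;*
2. *each $\lambda\in F_j$ lies in $2I_\nu$ for only finitely many $\nu$ with $j_\nu=j$;*
3. *each real $\lambda\notin\Sigma$ has a neighbourhood meeting $2I_\nu$ for only finitely many $\nu$;*
4. *each neighbourhood of a point of $\Sigma$ contains $I_\nu$ for infinitely many $\nu$;*
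5. *all pairs $(j,[s,s+1])$ with $j\le a$ and $s\in\mathbb N$ occur.*

*Proof.* For an open set $O$, let $\mathcal W_s(O)$ be the family of maximal closed dyadic intervals $I$ with $|I|\le2^{-s}$ and $4I\subset O$. These Whitney intervals cover $O$ and have disjoint interiors. Their doubles form a locally finite family in $O$.

Fix $j$ and write $G_j=\bigcap_sO_s$ with $O_s$ open and decreasing. Give the label $j$ to the following intervals:

* for each $s$, the members of $\mathcal W_s(O_s)$ that meet $G_j$;
* all members of $\mathcal W_0(\mathbb R\setminus\Sigma)$;
* all intervals $[s,s+1]$.

Enumerate the labelled intervals for all $j$ in one sequence. Properties 1 and 5 are clear. Property 2 holds because a point of $F_j$ lies in only finitely many $O_s$.

For property 3, intervals of the first kind meet $\Sigma$. If their doubles come close to $\lambda\notin\Sigma$, their lengths are bounded below, which leaves finitely many. The other two families are locally finite off $\Sigma$.

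Property 4 follows on $\overline{G_a}$ from the first family and on $\partial\Sigma$ from the second. ∎

We use two elementary facts repeatedly.

**Correction.** Let $\Lambda$ be a linear map from a normed space to a finite dimensional space. If $\Lambda x_s\to0$, there are $x_s'\in\ker\Lambda$ with $\|x_s-x_s'\|\to0$. To find them, apply a linear right inverse of $\Lambda$ on its range to $\Lambda x_s$ and subtract.

**Restriction.** Let $A$ be a closed, densely defined symmetric operator, let $\mathcal M$ be a finite dimensional subspace, and let $T$ be the restriction of $A$ to $\operatorname{dom}A\cap\mathcal M^\perp$. Then $T^*=\{(x,A^*x+g):x\in\operatorname{dom}A^*,\ g\in\mathcal M\}$. Hence
$$\delta_T(\lambda)=\dim\ker(A^*-\lambda)+\dim\big(\mathcal M\cap\operatorname{ran}(A^*-\lambda)\big).\tag{7}$$

### The case $a=\kappa$

Divide $I_\nu$ into $M_\nu$ equal pieces, and give each piece the mass $(|I_\nu|/M_\nu)^2$. If the interior of the piece meets $F_{j_\nu}$, put this mass at a point of that intersection. Otherwise spread it uniformly over the middle half of the piece. Call the resulting measure $\tau_\nu$.

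Its total mass is $|I_\nu|^2/M_\nu$. For sufficiently large $M_\nu\ge\nu$ we therefore have $\int e^{|t|}d\tau_\nu\le2^{-\nu}$ and
$$\int\frac{d\tau_\nu(t)}{(t-\lambda)^2}\ \begin{cases}\ge1,&\lambda\in I_\nu,\\ \le2^{-\nu},&\lambda\in\mathbb R\setminus2I_\nu.\end{cases}$$
This integral is finite at every point of $F_{j_\nu}$ that is not an atom of $\tau_\nu$.

Put $\mu_j=\sum_{j_\nu=j}\tau_\nu$. By Lemma 2, a real $\lambda$ belongs to $F_j$ if and only if either $\mu_j(\{\lambda\})>0$ or $(t-\lambda)^{-1}\in L^2(\mu_j)$. These two alternatives exclude each other.

Let $A$ be multiplication by $t$ in $\bigoplus_{j\le\kappa}L^2(\mu_j)$, let $\mathcal M$ be the constants, and let $T$ be the corresponding restriction. By (6) and (7), $\delta_T=\delta$.

Each $\mu_j$ has infinite support and an exponential moment. So $\mathcal P$ embeds injectively and is a core for $A$. By correction, $T$ is the closure of (4) with $\mathcal P_0=\mathcal P$, and Lemma 1 applies.

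Finally, $\Sigma(T)=\sigma_{\rm ess}(A)$ is the set of accumulation points of $\bigcup_j\operatorname{supp}\mu_j$. The uniformly spread masses lie in $\Sigma$, and $M_\nu\to\infty$. So this set is $\Sigma$, by properties 3 and 4 of Lemma 2.

## 5. The case $a>\kappa$: construction

Put $m=a-\kappa\ge1$ and $m_0=\min(m,\kappa-1)$. Then
$$m_0<\kappa,\qquad m-m_0\le r-2\kappa.\tag{8}$$
We shall build a symmetric operator $A$ with $m$ scalar summands, together with $\kappa$ generating vectors. In (7), the summands will account for $F_{\kappa+1},\dots,F_a$, and the vectors for $F_1,\dots,F_\kappa$.

### Rational functions

Let $\mathcal R\subset L^2(\mathbb R)$ be the space of rational functions that vanish at infinity and have all poles in $\mathbb C_-$. Put
$$\gamma f=\lim_{t\to\infty}tf(t),\qquad Xf=tf-\gamma f,\qquad \|f\|_L=\sum_{e=0}^L\|X^ef\|.$$
Taking $L^2(0,1)$ norms gives $|\gamma f|\le\|f\|_1$. Contour integration gives $\mathrm{p.v.}\!\int f=-\pi i\,\gamma f$, and hence
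$$\langle Xf,h\rangle-\langle f,Xh\rangle=2\pi i\,(\gamma f)^*\gamma h.\tag{9}$$
The operator $X$ is closable because nonzero constants are not in $L^2$. We extend $X$, $\gamma$ and (9) to the closure, and apply them to vectors componentwise. If $f\in\mathcal R$ is $O(t^{-L-1})$, then $X^ef=t^ef$ for $e\le L$.

For a polynomial $Q$ with zeros in $\mathbb C_-$, let $\mathcal R(Q)=\{P/Q:\deg P<\deg Q\}$. On this space $X$ multiplies the numerator by $t$ modulo $Q$. For real $\lambda$, the inverse of $X-\lambda$ on $\mathcal R(Q)$ is
$$R_\lambda f=\frac{f-f(\lambda)}{t-\lambda},\qquad\text{and}\qquad\|R_\lambda f\|\le2\|f'\|\tag{10}$$
by Hardy's inequality.

A *state* $(\mathbf Q,g,L)$ consists of:

* pairwise coprime polynomials $Q_1,\dots,Q_m$ with zeros in $\mathbb C_-$;
* an $m\times\kappa$ matrix $g$ whose columns $g_j$ lie in $\mathcal R(\mathbf Q)=\bigoplus_\alpha\mathcal R(Q_\alpha)$;
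* an integer $L\ge1$ such that, for $\alpha\le m_0$, we have $\deg Q_\alpha>L$ and row $\alpha$ of $g$ is $O(t^{-L-1})$.

For $p\in\mathcal P=\mathbb C^\kappa[t]$, put $U_gp=\sum_jp_j(X)g_j$.

Given states $(\mathbf Q^\nu,g^\nu,L_\nu)$ with $Q_\alpha^{\nu-1}\mid Q_\alpha^\nu$, write
$$\mathcal R_\infty=\bigcup_\nu\mathcal R(\mathbf Q^\nu),\qquad \mathcal R^0=\mathcal R_\infty\cap\ker\gamma,\qquad W_\alpha(\lambda)=\sum_w\frac{|\operatorname{Im}w|}{|\lambda-w|^2}.$$
The sum runs over all zeros ever placed in $Q_\alpha$, with multiplicity.

**Proposition 3.** *There is such a sequence of states, with $L_\nu\to\infty$, for which $g^\nu$ converges in every norm $\|\cdot\|_L$ to a matrix $g$, and the following hold.*

**(P1)** *Every zero added at stage $\nu$ has real part in $I_\nu$ or imaginary part at most $-1$. At least one is a multiple zero with real part in $I_\nu$ and imaginary part at least $-1/\nu$. Each $Q_\alpha$ receives a zero $-iy$ with $y\ge\nu$.*

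**(P2)** *$W_\alpha(i)<\infty$ if and only if $\kappa+\alpha\le b$. For real $\lambda$, $W_\alpha(\lambda)<\infty$ if and only if $\lambda\in F_{\kappa+\alpha}$.*

**(P3)** *If $j\le\kappa$ and $\lambda\in F_j$, then $R_\lambda g_j^\nu$ converges in $L^2$.*

**(P4)** *If $j_\nu\le\kappa$ and $\lambda\in I_\nu$, there is $f\in\mathcal R^0$ with*
$$\|(t-\lambda)f\|<\frac1\nu,\qquad \big|\langle f,X^eg_j\rangle-\lambda^e\mathbf 1_{j=j_\nu}\big|<\frac1\nu\quad(0\le e\le\nu,\ j\le\kappa).$$

**(P5)** *Every $h\in\mathcal R^0$ is a $\|\cdot\|_1$-limit of vectors $U_gp$.*

*Proof.* Start with $Q_\alpha^0=(t+i\alpha)^2$, $g^0=0$, $L_0=1$ and $\varepsilon_0=1$. The $L_\nu$ will increase strictly, so $L_{\nu-1}\ge\nu$. At stage $\nu$, choose a basis $\mathcal B_\nu$ of $\mathcal R(\mathbf Q^{\nu-1})\cap\ker\gamma$ that contains the previous basis. We shall arrange the following.

**(a)** $\|g^\nu-g^{\nu-1}\|_{L_{\nu-1}}\le\varepsilon_{\nu-1}$. Also $\|R_\lambda(g_j^\nu-g_j^{\nu-1})\|\le2^{-\nu}$ for real $\lambda$, unless $j=j_\nu$ and $\lambda\in2I_\nu$.

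**(b)** Suppose $\kappa+\alpha\le b$ and $\lambda\in\mathbb R\cup\{i\}$. The new zeros add at most $2^{-\nu}$ to $W_\alpha(\lambda)$, unless $j_\nu\le\kappa+\alpha$ and $\lambda\in2I_\nu$. They add at least $1$ if $j_\nu=\kappa+\alpha$ and $\lambda\in I_\nu$.

**(c)** (P4) holds for this $\nu$ with $g^\nu$ in place of $g$, using finitely many $f$, each on a compact subinterval of $I_\nu$.

**(d)** For each $h\in\mathcal B_\nu$ there is $p$ with $\deg p<L_\nu$ and $\|U_{g^\nu}p-h\|_1<1/\nu$.

Conditions (c) and (d) are open in $\|\cdot\|_{L_\nu}$. So we can then choose $0<\varepsilon_\nu\le\varepsilon_{\nu-1}/2$ such that they persist within distance $2\varepsilon_\nu$ of $g^\nu$.

The stage has four steps. Write $L=L_{\nu-1}$ and $I=I_\nu$, and let $\mathbf Q,g$ denote the current data. Each of Steps 1, 3 and 4 uses at most a third of the allowances in (a) and (b).

*Step 1: poles near $I$.* Let $x_1,\dots,x_M$ be the midpoints of $M$ equal pieces of $I$, where $M>\nu$ is large. Put $\alpha=\max(1,j_\nu-\kappa)$, and multiply $Q_\alpha$ by
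$$\prod_{s=1}^M(t-x_s+iy)^{L+1},\qquad0<y\le M^{-2}.$$
For large $M$ these zeros differ from all earlier ones. They add at most $4(L+1)/(M|I|^2)$ to $W_\alpha$ at $i$ and on $\mathbb R\setminus2I$.

If $j_\nu>\kappa$, take $y=M^{-2}$ and leave $g$ unchanged. For $\lambda\in I$, the nearest new zero adds at least $y/((2M)^{-2}+y^2)\ge1$ to $W_\alpha(\lambda)$.

If $j_\nu\le\kappa$, let $u_s$ be the $L^2$-normalization of $(t-x_s+iy)^{-L-1}$. Add
$$v=M^{-3/4}\sum_su_s$$
to the entry $(1,j_\nu)$ of $g$.

Fix $M$ and let $y\to0$. The $u_s$ concentrate at distinct points, so they tend weakly to zero and become orthogonal to each other. By translation and dilation, $X-x_s$ has norm $O(y)$ on $\mathcal R((t-x_s+iy)^{L+1})$. Consequently
$$\limsup_{y\to0}\|v\|_L\le C_{I,L}\,M^{-1/4},\qquad \limsup_{y\to0}\ \sup_{\lambda\in\mathbb R\setminus2I}\|R_\lambda v\|\le\frac{2}{|I|}M^{-1/4}.$$

Put $f_s=(M^{3/4}u_s,0,\dots,0)^\top$, so that $\gamma f_s=0$. For the modified $g$, and uniformly for $\lambda$ in the $s$th closed piece,
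$$\limsup_{y\to0}\|(t-\lambda)f_s\|\le M^{-1/4},\qquad \langle f_s,X^eg_j\rangle\to x_s^e\,\mathbf 1_{j=j_\nu}.$$
Choosing first $M$ large and then $y$ small gives (c) and respects (a) and (b). Since $\nu\le L$, condition (c) survives later changes that are small enough in $\|\cdot\|_L$.

*Step 2: unequal indices.* For each $\alpha$ with $\kappa+\alpha>b$, give $Q_\alpha$ a zero $-iy$ with $1\le y\le2$, distinct from all other zeros.

*Step 3: making the columns generate.* Write $g=\operatorname{diag}(Q_\alpha^{-1})P$ with a polynomial matrix $P$. Replace $P$ by $P+C$, where $C$ is a small constant matrix chosen so that the following holds.

> For every $z\in\mathbb C$, the rows $\alpha$ of $P(z)+C$ with $\alpha\le m_0$ or $Q_\alpha(z)=0$ are linearly independent.

Almost every $C$ works. Indeed, suppose that for some $z$ one of the first $m_0$ rows is a combination of the other $m_0-1$. With the other rows of $C$ fixed, this row of $C$ then lies in the image of a polynomial map $\mathbb C^{m_0}\to\mathbb C^\kappa$, whose variables are $z$ and the coefficients of the combination. That image has measure zero because $m_0<\kappa$, and Fubini's theorem applies.

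The remaining conditions concern finitely many $z$. By coprimality each involves at most $m_0+1\le\kappa$ rows, so each also excludes only a null set.

The change in $g$ is $O(t^{-L-1})$ in the first $m_0$ rows. By (10), it respects (a) and (c) when $C$ is small.

With the new $P$, the map $p\mapsto Pp$ sends $\mathcal P$ onto
$$\mathbb C[t]^{m_0}\oplus\bigoplus_{\alpha>m_0}\mathbb C[t]/(Q_\alpha).$$
This is because its cokernel is a finitely generated $\mathbb C[t]$-module that vanishes modulo $t-z$ for every $z$, and so is zero. For each $h\in\mathcal B_\nu$ we can therefore choose $p$ such that
$$(Pp)_\alpha=Q_\alpha h_\alpha\quad(\alpha\le m_0),\qquad (U_gp)_\alpha=h_\alpha\quad(\alpha>m_0).\tag{11}$$
Fix $L_\nu$ larger than $L$ and than the degrees of these finitely many $p$.

*Step 4: improving the decay.* For large $Y\ge\nu$, multiply every $Q_\alpha$ by $(t+i\alpha Y)^{L_\nu+1}$. For $\alpha\le m_0$ only, multiply row $\alpha$ of $g$ by
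$$\psi_\alpha(t)=\Big(1-\frac{it}{\alpha Y}\Big)^{-L_\nu-1}.$$
This gives a state with parameter $L_\nu$.

On $\mathbb R$ we have $|\psi_\alpha|\le1$. As $Y\to\infty$, $\psi_\alpha\to1$ pointwise and $\psi_\alpha'\to0$ uniformly. Each affected entry $f$ is $O(t^{-L-1})$, so dominated convergence gives
$$\|(\psi_\alpha-1)f\|_L\to0,\qquad\|((\psi_\alpha-1)f)'\|\to0.$$
The new zeros add at most $(L_\nu+1)/Y$ to $W_\alpha$ on $\mathbb R\cup\{i\}$. Thus (a), (b) and (c) hold for large $Y$.

By (11), the components of $U_gp$ are now $\psi_\alpha h_\alpha$ for $\alpha\le m_0$ and $h_\alpha$ for $\alpha>m_0$. Since $h=O(t^{-2})$, (d) also holds for large $Y$. This completes stage $\nu$.

*Passage to the limit.* By (a), the limit $g$ exists and $\|g-g^\nu\|_{L_\nu}\le2\varepsilon_\nu$. So (c) and (d) hold for $g$, which gives (P4) and (P5). Property (P1) holds by construction, and (P3) follows from (a) and Lemma 2.

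For $\kappa+\alpha>b$, (P2) follows from Step 2. For $\kappa+\alpha\le b$, it follows from (b) and Lemma 2, using $F_{\kappa+\alpha}\subset F_j$ for $j\le\kappa+\alpha$. ∎

## 6. The case $a>\kappa$: identification of the limit

Let $\mathfrak H$ be the $L^2$-closure of $\mathcal R_\infty$. Let $A=\bigoplus_{\alpha\le m}A_\alpha$ be the closure of multiplication by $t$ on $\mathcal R^0$.

The operator $A$ is symmetric. It is densely defined by (P1), because $f/(1-it/y)\to f$ as $y\to\infty$. By (9), $A^*$ extends $X|_{\mathcal R_\infty}$.

Let $\mathcal M=\operatorname{span}\{g_1,\dots,g_\kappa\}$, and let $T$ be the restriction of $A$ to $\operatorname{dom}A\cap\mathcal M^\perp$. Write $U=U_g$.

### $T$ comes from a system of order $2n$ and rank $r$

First, $U$ is injective. Suppose $Up=0$ and fix $j\le\kappa$. Applying (P4) to the pairs $(j,[s,s+1])$ gives $p_j(s)\to0$ as $s\to\infty$, so $p_j=0$. In particular $\dim\mathcal M=\kappa$.

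Give $\mathcal P$ the inner product $\langle Up,Uq\rangle$. By (P5) its completion is identified with $\mathfrak H$, and the constants correspond to $\mathcal M$.

Let $\mathcal P_0=\ker(\gamma U)$. The first $m_0$ components of $\gamma X^eg_j^\nu$ vanish for $e<L_\nu$. Passing to the limit and using (8) gives $\operatorname{codim}\mathcal P_0\le m-m_0\le r-2\kappa$. The symmetry hypothesis of Lemma 1 follows from (9).

If $p\in\mathcal P_0$, then $U_{g^\nu}p\to Up$ in $\|\cdot\|_1$ and $\gamma U_{g^\nu}p\to0$. Correction in $\mathcal R_\infty$, with $\Lambda=\gamma$, shows that $Up\in\operatorname{dom}A$ and $AUp=U(tp)$. So (4) is contained in $T$.

Conversely, let $h\in\operatorname{dom}T$. By (P5) there are $p_s$ with $\|Up_s-h\|_1\to0$. Correction with
$$\Lambda p=\big(\gamma Up,\langle g_1,Up\rangle,\dots,\langle g_\kappa,Up\rangle\big)$$
lets us take $p_s\in\mathcal P_0$ and $p_s\perp\mathbb C^\kappa$. Hence $T$ is the closure of (4), and Lemma 1 applies.

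### The defect of $A$

Fix $\alpha$ and list its zeros in order of appearance as $w_1,w_2,\dots$. The Malmquist–Takenaka functions
$$\phi_s(t)=\sqrt{\frac{|\operatorname{Im}w_s|}{\pi}}\ \frac{\Theta_{s-1}(t)}{t-w_s},\qquad\text{where }\ \Theta_s(t)=\prod_{l\le s}\frac{t-\bar w_l}{t-w_l},$$
are orthonormal and span $\mathcal R_\alpha=\bigcup_\nu\mathcal R(Q_\alpha^\nu)$.

If $\lambda$ is not one of the $w_s$, then $(t-\lambda)(\mathcal R_\alpha\cap\ker\gamma)$ is the kernel of evaluation at $\lambda$ on $\mathcal R_\alpha$. So $\ker(A_\alpha^*-\bar\lambda)$ has dimension $1$ if this evaluation is bounded, that is, if $\sum|\phi_s(\lambda)|^2<\infty$. Otherwise it has dimension $0$.

For real $\lambda$ the sum equals $W_\alpha(\lambda)/\pi$. For nonreal $\lambda$ its partial sums telescope to
$$\frac{1-|\Theta_s(\lambda)|^2}{4\pi\operatorname{Im}\lambda}.$$
These are always bounded for $\lambda\in\mathbb C_+$. For $\lambda\in\mathbb C_-$ we have $|\Theta_s(\lambda)|=|\Theta_s(\bar\lambda)|^{-1}$, so they are bounded exactly when the Blaschke condition $W_\alpha(i)<\infty$ holds.

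By (P2) and constancy of the defect on half-planes,
$$\dim\ker(A^*-\lambda)=\begin{cases}a-\kappa,&\lambda\in\mathbb C_-,\\ b-\kappa,&\lambda\in\mathbb C_+,\\ \#\{j:\kappa<j\le a,\ \lambda\in F_j\},&\lambda\in\mathbb R.\end{cases}\tag{12}$$

### The defect of $T$

For nonreal $\lambda$ the operator $A^*-\lambda$ is onto, so the second term of (7) equals $\kappa$.

Let $\lambda$ be real and $j\le\kappa$. If $\lambda\in F_j$, then (P3), the identity $(A^*-\lambda)R_\lambda g_j^\nu=g_j^\nu$, and closedness of $A^*$ give $g_j\in\operatorname{ran}(A^*-\lambda)$.

Suppose instead that $\lambda\in G_j$ and $\sum_lc_lg_l=(A^*-\lambda)x$. For infinitely many $\nu$ we have $j_\nu=j$ and $\lambda\in I_\nu$. Pairing with the vector $f$ from (P4), with $e=0$, gives
$$|c_j|\le\frac1\nu\Big(\|x\|+\sum_l|c_l|\Big).$$
Hence $c_j=0$. It follows that
$$\mathcal M\cap\operatorname{ran}(A^*-\lambda)=\operatorname{span}\{g_j:j\le\kappa,\ \lambda\in F_j\}.$$
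Together with (6), (7) and (12), this proves $\delta_T=\delta$ on all of $\mathbb C$.

### The set $\Sigma(T)$

Let $\lambda\in\Sigma$. By (P1) and Lemma 2 there is a sequence of multiple zeros $w$ tending to $\lambda$. Normalize $(t-w)^{-2}$ and place it in the corresponding component. This gives unit vectors $f\in\operatorname{dom}A$ that tend weakly to zero and satisfy $\|(t-\lambda)f\|=|w-\lambda|\to0$. Correction in the graph norm of $A$ makes them orthogonal to $\mathcal M$. So $\lambda\in\Sigma(T)$.

Let $\lambda\in\mathbb R\setminus\Sigma$. Then $a=b$ by (C3), so every $W_\alpha(i)$ is finite. By (P1) and Lemma 2, the zeros stay a positive distance from $\lambda$. Hence every $W_\alpha$ is bounded near $\lambda$. Therefore $|f(x)|^2\le C\|f\|^2$ for $f\in\mathcal R^0$ and real $x$ near $\lambda$, and for small $\eta>0$,
$$\|f\|^2\le2\eta C\|f\|^2+\eta^{-2}\|(t-\lambda)f\|^2 .$$
Taking $2\eta C<1$ shows that $A-\lambda$, and hence $T-\lambda$, is bounded below. Thus $\Sigma(T)=\Sigma$, which completes the proof of sufficiency.

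### Block Jacobi realization

If $r=2n$, then $\kappa=n$ and $\mathcal P_0=\mathcal P$ in both constructions, so multiplication by $t$ is symmetric on $\mathbb C^n[t]$. In the orthonormal basis from Lemma 1 it is a block Jacobi matrix, with Hermitian $n\times n$ diagonal blocks $D_k$ and invertible off-diagonal blocks $C_k$.

The relation (4) is the restriction of this matrix to the finitely supported vectors whose zeroth block vanishes. Hence $\ker(T^*-\lambda)$ is the space of $\ell^2$ solutions of
$$C_{k-1}^*y_{k-1}+D_ky_k+C_ky_{k+1}=\lambda y_k,\qquad k\ge1.$$
This proves the last assertion of the Theorem. ∎

## References

[AC] P. R. Ahern, D. N. Clark, Radial limits and invariant subspaces, *Amer. J. Math.* 92 (1970), 332–342.

[BHS] J. Behrndt, S. Hassi, H. de Snoo, *Boundary Value Problems, Weyl Functions, and Differential Operators*, Birkhäuser, 2020.

[BM] V. Budyka, M. Malamud, Deficiency indices and discreteness property of block Jacobi matrices and Dirac operators with point interactions, arXiv:2012.15578.

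[CZ] S. L. Clark, P. Zemánek, On discrete symplectic systems: associated maximal and minimal linear relations and nonhomogeneous problems, *J. Math. Anal. Appl.* 421 (2015), 779–805.

[D1] Yu. M. Dyukarev, Deficiency numbers of symmetric operators generated by block Jacobi matrices, *Sb. Math.* 197 (2006), 1177–1203.

[D2] Yu. M. Dyukarev, Examples of block Jacobi matrices generating symmetric operators with arbitrary possible values of the deficiency numbers, *Sb. Math.* 201 (2010), 1791–1800.

[DMS] R. del Rio, N. Makarov, B. Simon, Operators with singular continuous spectrum II. Rank one operators, *Comm. Math. Phys.* 165 (1994), 59–67.

[Go] A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization, *Comm. Math. Phys.* 164 (1994), 489–505.

[HW] P. Hartman, A. Wintner, A separation theorem for continuous spectra, *Amer. J. Math.* 71 (1949), 650–662.

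[Ka] I. S. Kac, Inclusion of the Hamburger power moment problem in the spectral theory of canonical systems, *Zap. Nauchn. Sem. POMI* 262 (1999).

[M] V. Mogilevskii, Symmetric operators with real defect subspaces of the maximal dimension. Applications to differential operators, arXiv:1012.3954.

[R] C. Remling, Essential spectrum and $L_2$-solutions of one-dimensional Schrödinger operators, *Proc. Amer. Math. Soc.* 124 (1996), 2097–2100.

[SZ] R. Šimon Hilscher, P. Zemánek, Weyl–Titchmarsh theory for discrete symplectic systems with general linear dependence on spectral parameter, *J. Difference Equ. Appl.* 20 (2014), 84–117.

[Z] P. Zemánek, Resolvent and spectrum for discrete symplectic systems in the limit point case, *Linear Algebra Appl.* 634 (2022), 179–209.

[ZC1] P. Zemánek, S. L. Clark, Characterization of self-adjoint extensions for discrete symplectic systems, *J. Math. Anal. Appl.* 440 (2016), 323–350.

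[ZC2] P. Zemánek, S. L. Clark, Discrete symplectic systems, boundary triplets, and self-adjoint extensions, *Dissertationes Math.* 579 (2022).
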